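\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}

\title{Local connectivity of the Mandelbrot set of the cosine family with a fixed critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the cosine functions with a fixed critical point, and let $\M$ be the set of parameters whose free critical orbit is not attracted by this point. We prove that $\M\cup\{\infty\}$ is a locally connected continuum. Although $\M$ contains copies of the Mandelbrot set, the MLC conjecture is not assumed. The main step shows that the capture components shrink to points. It uses para-puzzles and a phase-parameter transfer mapping, and it allows unbounded critical orbits.
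\end{abstract}

\section{Introduction}

The Mandelbrot set $M$ consists of the parameters $c$ for which the critical orbit of $z^2+c$ is not attracted by the superattracting fixed point $\infty$. Douady and Hubbard conjectured that $M$ is locally connected (MLC), and showed that this would imply the density of hyperbolicity (\cite{DH84}). Yoccoz proved local connectivity at all parameters which are not infinitely renormalizable (\cite{Hub93}).

The same question arises in every one-parameter family with a persistent superattracting cycle and one free critical orbit. By Whyburn's criterion (\cite{Why42}) it has two parts. Each complementary component should have a locally connected boundary, and the diameters of these components should tend to zero. The boundaries of individual components have been studied in many families (\cite{Roe07,QRWY15,Wan21}). Dudko settled both parts, without assuming MLC, for quadratic rational maps with a superattracting cycle of period two (\cite{Dud11}). For transcendental functions the known result goes the other way: the bifurcation locus of the exponential family is not locally connected (\cite{ReS08}). We know of no transcendental family in which the question has been answered positively.

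In this paper we consider the cosine functions with a fixed critical point, written as
$$f_\lambda(z)=\lambda\sin^2z .$$
The map $z\mapsto2z$ conjugates $f_\lambda$ to $v(\cos z-1)$ with $v=-\lambda$. The critical values are the superattracting fixed point $0$ and the free value $\lambda$, and there are no asymptotic values. Put
$$F_j(\lambda)=f^j_\lambda(\lambda),\qquad \M=\{\lambda\in\C: F_j(\lambda)\not\to0\}.$$
This closed set is the Mandelbrot set of the family. Its complement consists of a central component $\mathcal H_0\ni0$ (type A) and infinitely many capture components (type C).

Qiu and Wang \cite{QW26} studied these components one at a time. They showed that each is a Jordan domain and that the capture components are quasidisks. Their tool is a mapping which transfers puzzle pieces from the dynamical plane to the parameter plane through a holomorphic motion. They do not consider the topology of $\M$, which requires control of all the components at once. We use their method to obtain this control.

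\begin{theorem}\label{thm:lc}
$\M\cup\{\infty\}$ is a locally connected continuum. In particular, $\M$ is locally connected at each of its points.
\end{theorem}

This includes the escaping parameters and the infinitely renormalizable ones. The missing part of Whyburn's criterion is the following.

\begin{theorem}\label{thm:shrink}
For every $\epsilon>0$, only finitely many components of $\C\setminus\M$ have spherical diameter greater than $\epsilon$.
\end{theorem}

Both theorems follow from a uniform estimate for the Riemann maps $\Psi_\U:\D\to\U$ of the components, which are defined in \S\ref{ss:param}.

\begin{theorem}\label{thm:uniform}
As $r\to1$, the spherical diameter of $\Psi_\U([r,1)e^{2\pi i\theta})$ tends to $0$, uniformly in $\theta$ and in the component $\U$ of $\C\setminus\M$.
\end{theorem}

These results concern $\M$, not the bifurcation locus $\partial\M$. They say nothing about the local connectivity of the copies of $M$ inside $\M$. Critical cycles of higher period are not treated.

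The transfer of moduli by holomorphic motions is due to Shishikura (see \cite{Roe00}), and puzzles for cosine functions with bounded post-critical set were built in \cite{QW25}. Lemma \ref{lm:yoccoz} is the tableau argument of Branner, Hubbard and Yoccoz (\cite{BH92,Mil00}). The idea of avoiding MLC by a shrinking theorem for decorations comes from \cite{Dud11}, and we use the theorem of Petersen and Roesch \cite{PR12}. Our invariant arc resembles the cut rays of McMullen maps (\cite{QRWY15}) and the hairs used for the sine family in \cite{DF08}. The new difficulties are that puzzle pieces are unbounded, and that the critical orbit may be unbounded without escaping. We handle them by an explicit invariant arc and by truncating the pieces along the critical orbit. We do not use the Jordan curve theorem of \cite{QW26}.

The paper is organized as follows. In \S\ref{sec:basic} we parameterize the components, construct the invariant arc, and reduce Theorem \ref{thm:uniform} to the study of one non-escaping parameter. In \S\ref{sec:para} we construct para-puzzles and bound the degree of the transfer mapping. Non-renormalizable parameters are treated in \S\ref{sec:nonren}, and renormalizable ones in \S\ref{sec:ren}. The theorems are proved in \S\ref{sec:final}.

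\section{Basic properties}\label{sec:basic}

\subsection{Parameterization of hyperbolic components}\label{ss:param}

Let $B_\lambda$ be the immediate basin of $0$, and let $\phi_\lambda(z)\sim\lambda z$ be the B\"ottcher map. If $\lambda\notin B_\lambda$, then $\phi_\lambda:B_\lambda\to\D$ is conformal, and the components of $f_\lambda^{-1}(B_\lambda)$ are the sets $B_\lambda+n\pi$. If $\lambda\in B_\lambda$, then $\phi_\lambda$ extends conformally to a disk containing $\lambda$. Note that $F_j\to0$ uniformly on $\{|\lambda|\le1/2\}$.

By \cite[Proposition 3.1]{QW26}, the parameters $\lambda\ne0$ with $\lambda\in B_\lambda$ form one hyperbolic component $\mathcal H_0\setminus\{0\}$, on which $\lambda\mapsto\phi_\lambda(\lambda)$ is a double covering of $\D\setminus\{0\}$. A square root of this map is a conformal isomorphism $\Phi_{\mathcal H_0}:\mathcal H_0\to\D$.

\begin{proposition}\label{prop:param}
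Let $\U\ne\mathcal H_0$ be a component of $\C\setminus\M$. There are $m\ge0$ and $n\ne0$ such that $F_m(\lambda)\in B_\lambda+n\pi$ on $\U$. The map $\Phi_\U(\lambda)=\phi_\lambda(F_m(\lambda)-n\pi)$ is a conformal isomorphism $\U\to\D$.
\end{proposition}

The map considered in \cite[\S3.2]{QW26} is the square of $\Phi_\U$, so we repeat the surgery in the form we need.

\begin{proof}
The conditions $F_m(\lambda)\in B_\lambda+n\pi$ are open and mutually exclusive, and they cover $\U$. So $m$ and $n$ are constant.

Fix $\lambda_1\in\U$ and let $\Omega$ be the Fatou component of $f=f_{\lambda_1}$ containing $\lambda_1$. Then $\zeta=\phi_{\lambda_1}(f^m-n\pi)$ maps $\Omega$ conformally onto $\D$. Choose diffeomorphisms $h_w$ with compact support in $\Omega$, depending continuously on $w\in\D$, such that $h_w(\lambda_1)=\zeta^{-1}(w)$ and $h_{\zeta(\lambda_1)}=\mathrm{id}$.

Every orbit of $h_w\circ f$ visits $f^{-1}(\Omega)$ at most once. Hence $h_w\circ f$ is conjugate to an entire function by a quasiconformal map which fixes $0$ and $\pi$ and is conformal on the forward orbit of $\Omega$. This function has the covering structure of $\sin^2$, so it equals some $f_{\lambda(w)}$ (\cite{EL92}). The map $w\mapsto\lambda(w)$ is continuous, passes through $\lambda_1$, and satisfies $\Phi_\U(\lambda(w))=w$. It is therefore holomorphic, and it inverts $\Phi_\U$ by the identity theorem.
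\end{proof}

Put $\Psi_\U=\Phi_\U^{-1}$. A \emph{radial arc} is a set $\Psi_\U([r,r']e^{2\pi i\theta})$ with $0<r<r'<1$ and $\theta$ irrational. For parameters on a radial arc, the critical orbit tends to $0$ through internal rays of irrational angle.

\subsection{An invariant arc}

Let $\UH$ be the upper half plane, $S=\{|\re z|<\pi/2\}$, and $S^-=S\cap\{\im z<0\}$. The domain
$$\W=\C\setminus\overline{S^-}=\UH\cup\{|\re\lambda|>\pi/2\}$$
is simply connected. We write $d_\W$ for its hyperbolic distance.

\begin{proposition}\label{prop:arc}
For $\lambda\in\W$ there is an arc $A_\lambda\subset S$ from $0$ to $\infty$ with the following properties.
\begin{enumerate}
\item $f_\lambda$ maps $A_\lambda$ homeomorphically onto itself, and $A_\lambda$ contains a repelling fixed point $\beta_\lambda$. Points between $0$ and $\beta_\lambda$ tend to $0$, and points beyond $\beta_\lambda$ tend to $\infty$.
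\item Near $0$, the arc is the internal ray of angle $0$.
\item $A_\lambda\setminus\{0\}\subset S^-$ for $\lambda\in\UH$.
\item $A_\lambda$ moves holomorphically over $\W$, respecting the dynamics. The motion extends to a holomorphic motion $\psi_\lambda$ of $\C$ which is the identity outside $S$. For any base point $\lambda_0$, we have $|\psi_\lambda(z)-z|\le C\,d_\W(\lambda_0,\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $f_i(-it)=-i\sinh^2t$, the half line $A_i=-i[0,\infty)$ satisfies 1--3. Define motions $\psi^j$ of $A_i$, based at $i$, by
$$\psi^0_\lambda=\mathrm{id},\qquad f_\lambda\circ\psi^{j+1}_\lambda=\psi^j_\lambda\circ f_i .$$
Suppose that $\psi^j_\lambda(A_i\setminus\{0\})$ lies in $S$ for all $\lambda\in\W$, and in $S^-$ for $\lambda\in\UH$. Then it misses $\lambda[1,\infty)$ for $\lambda\in\W$, and it misses $\lambda[0,\infty)$ for $\lambda\in\UH$. So the lift $\psi^{j+1}$ exists over $\W$. As $f_\lambda(\partial S)=\lambda[1,\infty)$ and $f_\lambda(\R)=\lambda[0,1]$, the lift satisfies the same inclusions.

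For $\lambda\in\UH$ we have $\psi_\lambda^j=h_\lambda^j\circ f_i^j$, where $h_\lambda:\C\setminus\lambda[0,\infty)\to S^-$ is the inverse of $f_\lambda$. Use the hyperbolic metric of the lower half plane. The map $h_i$ contracts it uniformly on the $2$-neighborhood of $A_i$: this follows from Schwarz' Lemma, since $h_i$ behaves like a square root at $0$ and like a logarithm at $\infty$. Moreover $h_\lambda(w)=h_i(iw/\lambda)$. Hence, for $\lambda$ near $i$, the sequence $\psi^j_\lambda$ converges geometrically to a map at bounded distance from the identity.

By Montel's theorem $\psi^j$ converges over $\W$, and by Hurwitz' theorem the limit $\psi$ is a holomorphic motion. It conjugates $f_i$ to $f_\lambda$, and it satisfies the same inclusions by the open mapping theorem. By the $\lambda$-lemma (\cite{MSS83}), $A_\lambda=\psi_\lambda(A_i)$ is an arc from $0$ to $\infty$. The point $\beta_\lambda$ is never attracting and is repelling for $\lambda=i$, so it is repelling throughout $\W$.

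For $\lambda$ near $i$, the function $\log(\phi_\lambda\circ\psi_\lambda/\phi_i)$ is bounded near $0$ on $A_i$, and it is doubled by the dynamics. So it vanishes, and 2 follows by analytic continuation in $\lambda$.

Finally, extend $\psi$ by the identity outside $S$, and then to $\C$ by Slodkowski's theorem (\cite{Slo91}). For $z\in S$, the function $\lambda\mapsto\psi_\lambda(z)$ takes values in $S$. Schwarz' Lemma gives the estimate in 4.
\end{proof}

The set $f_\lambda^{-1}(A_\lambda)$ is the union of the curves $\ell_n=n\pi+(A_\lambda\cup-A_\lambda)\subset S+n\pi$. Let $Q_n$ be the strip between $\ell_n$ and $\ell_{n+1}$. It contains the line $\re z=n\pi+\pi/2$. By 1 and 2,
\begin{equation}\label{eq:avoid}
F_j(\lambda)\notin A_\lambda\quad\text{for all $j$, if $\lambda\in\W$ lies on a radial arc.}
\end{equation}

\subsection{Oscillation of the critical orbit}

Since $|\sin z|^2=\sin^2(\re z)+\sinh^2(\im z)$, for $1/R\le|\lambda|\le R$ we have
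\begin{equation}\label{eq:log}
\bigl|\log(1+|f_\lambda(z)|)-2|\im z|\bigr|\le\log4R .
\end{equation}
So for every $H>0$ there is $R_0$ such that
\begin{equation}\label{eq:grow}
|f_\lambda(z)|\ge2|z|\quad\text{if } |\re z|\le H \text{ and } |z|\ge R_0 .
\end{equation}
In particular, $B_\lambda$ is bounded for $\lambda\in\W\setminus\mathcal H_0$, because the internal rays of irrational angle lie in $Q_{-1}\cup Q_0$.

\begin{lemma}\label{lm:osc}
For $R\ge2$ there is $\Delta=\Delta(R)=O(\log R)$ such that for every $\Delta'$ there is $N$ with the following property. Let $E\subset\W\cap\{1/R\le|\lambda|\le R\}$ be connected. Suppose that $F_k(\lambda)\notin A_\lambda$ on $E$ and $\diam F_k(E)\le\Delta'$. Then $\diam F_j(E)\le\Delta$ for $j\le k-N$. If $E$ is a radial arc, then $\diam F_j(E)\le\Delta$ for all $j$.
\end{lemma}

\begin{proof}
For $j<k$, the point $F_j(\lambda)$ stays in one strip $Q_n$ as $\lambda$ ranges over $E$. So its real part varies by at most $2\pi$. On a connected set, the oscillation of $\im z$ is at most twice that of $|\im z|$. Thus \eqref{eq:log} gives
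$$\diam F_j(E)\le2\pi+2\log4R+\log(1+\diam F_{j+1}(E)).$$
Iterating this inequality proves the first claim. On a radial arc $F_k\to0$ uniformly, so the second claim follows from \eqref{eq:avoid}.
\end{proof}

\subsection{Reduction to one parameter}\label{ss:reduction}

From now until \S\ref{sec:final} we suppose that Theorem \ref{thm:uniform} is false. Then there are radial arcs $\gamma_i$, with inner radii tending to $1$, which converge to a non-degenerate continuum $X\subset\hat\C$. The finite points of $X$ lie in $\partial\M$.

For $0<\lambda\le\pi/2$ the critical orbit is monotone and converges to a fixed point, which is attracting except for at most one value of $\lambda$. Hence $X\cap[-\pi/2,\pi/2]$ is finite. Only countably many parameters have a finite critical orbit. Using the symmetry $\lambda\mapsto\bar\lambda$, we can therefore fix
$$\lambda_0\in X\cap\W,\qquad \im\lambda_0\ge0,$$
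such that the orbit $z_j=F_j(\lambda_0)$ is infinite.

Let $\Lambda$ be any small disk about $\lambda_0$. After passing to subarcs and a subsequence, we may assume that the $\gamma_i$ lie in a compact subset of $\Lambda$ and still converge to a non-degenerate continuum $X\ni\lambda_0$. We shall shrink $\Lambda$ finitely many times. Objects without a subscript $\lambda$ refer to $\lambda_0$.

\begin{proposition}\label{prop:escape}
The orbit $(z_j)$ does not tend to $\infty$.
\end{proposition}

\begin{proof}
Suppose that it does. Recall that $(f'_\lambda)^2=4f_\lambda(\lambda-f_\lambda)$. For $j\ge j_0$, with $j_0$ large, there is an inverse branch $h_{j,\lambda}$ of $f_\lambda$ on $D(z_{j+1},\Delta+1)$, holomorphic in $\lambda\in\Lambda$, with $h_{j,\lambda_0}(z_{j+1})=z_j$. Its derivative is uniformly small, and $|\partial_\lambda h_{j,\lambda}|\le1/|\lambda|$. So its image lies in $D(z_j,1)$ if $\Lambda$ is small. The compositions $h_{j_0,\lambda}\circ\dots\circ h_{j,\lambda}$ therefore converge to a holomorphic function $u(\lambda)$, and $u(\lambda)$ escapes under $f_\lambda$.

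By Lemma \ref{lm:osc}, $|F_j-z_j|\le\Delta$ on $X$ for all $j$. Since $X$ is connected, $F_j(\lambda)=h_{j,\lambda}(F_{j+1}(\lambda))$ on $X$. Hence $F_{j_0}=u$ on $X$, and so on $\Lambda$. This is impossible, because $\Lambda$ contains radial arcs.
\end{proof}

Thus the orbit $(z_j)$ never meets $A$. Its \emph{itinerary} $(n_j)$ is defined by $z_j\in Q_{n_j}$. By \eqref{eq:grow}, the orbit is bounded if the itinerary is bounded.

\section{Para-puzzles}\label{sec:para}

\subsection{Construction of para-puzzles}

A \emph{puzzle piece} of depth $d$ is a component of $\C\setminus f_\lambda^{-d}(A_\lambda)$. Pieces are simply connected, and any two are nested or disjoint. A piece of depth $d+1$ is mapped properly onto a piece of depth $d$. The degree is $2$ if the image contains $\lambda$, and $1$ otherwise.

Let $P_d$ be the piece of depth $d$ containing $z_0$, and let $\delta_d$ be the degree of $f^d:P_d\to P_0$. We call $\lambda_0$ \emph{renormalizable} if there is $p\ge1$ with $z_p\in P_d$ for all $d$.

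The \emph{para-puzzle piece} $\PP_d$ is the component of $\{\lambda\in\W:F_d(\lambda)\notin A_\lambda\}$ containing $\lambda_0$. Over $\PP_d$, the motion of $A$ lifts locally to $f^{-d-1}(A)$. We write $P_d^\lambda$ for the continuation of $P_d$. For $j\le d$, the point $F_j(\lambda)$ stays in the continuation of the piece of depth $d-j$ containing $z_j$. By \eqref{eq:avoid}, $\gamma_i\subset\PP_d$ for all large $i$.

Near each point of $A_\lambda\setminus\{0\}$, the set $f_\lambda^{-d}(A_\lambda)$ coincides with $A_\lambda$, locally uniformly in $\lambda$. So for $d\ge1$ exactly two pieces of depth $d$ have such a point in their closure, one on each side of $A_\lambda$. Let $Y_d^\lambda$ be the union of these two pieces and $A_\lambda\setminus\{0\}$. It is a domain. Since $f_\lambda$ preserves the sides of $A_\lambda$, itineraries in one of the two pieces begin with $d$ entries $0$, and those in the other begin with $d$ entries $-1$.

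We call the itinerary of $z_0$ \emph{exceptional} if it is constantly $0$ or constantly $-1$. Suppose that it is constantly $0$. By induction on $d$, the points whose itinerary begins with $d$ zeros form a connected set, which is then $P_d$. The case $-1$ is symmetric. So an exceptional itinerary implies that $\lambda_0$ is renormalizable with $p=1$.

In the rest of this section the itinerary is not exceptional. Fix $L\ge2$ such that $n_0,\dots,n_{L-2}$ are neither all $0$ nor all $-1$. Then $z_0\notin Y_{L-1}$.

\begin{lemma}\label{lm:location}
We have $\overline{\PP_L}\cap\partial\W\subset\{0\}$. Moreover, $\PP_L$ lies in $\UH$ or in $\{|\re\lambda|\ge\pi/2+1/4\}$.
\end{lemma}

\begin{proof}
The symmetry $\lambda\mapsto-\bar\lambda$ exchanges $Q_n$ and $Q_{-1-n}$, so we may assume $n_0\ge0$.

\textbf{Case 1.} $n_0\ge1$. Then $\re\lambda>\pi/2$ on $\PP_L$. Let $\lambda=\pi/2+\epsilon+iy$ with $0<\epsilon\le1/4$. For $0\le s\le\epsilon$,
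$$\re f_\lambda(\tfrac\pi2+s+iy)=\tfrac12(\tfrac\pi2+\epsilon)(1+\cos2s\cosh2y)+\tfrac y2\sin2s\sinh2y\ge(\tfrac\pi2+\epsilon)\cos^2s>\tfrac\pi2 .$$
So the segment from $\pi/2+iy$ to $\lambda$ misses $f_\lambda^{-1}(A_\lambda)$. Hence $\lambda\in Q_0$, and $\lambda\notin\PP_L$.

\textbf{Case 2.} $n_0=0$. A real $\lambda\in\PP_L$ would satisfy $\lambda>\pi/2$. For such $\lambda$, the internal ray of angle $0$ is $(0,\beta_\lambda)$ and real orbits are bounded, so $A_\lambda\cap\R=[0,\beta_\lambda]$. Thus $Q_0\cap\R=(\beta_\lambda,\pi-\beta_\lambda)$. This interval is invariant if it contains $\lambda$, which contradicts the choice of $L$. Hence $\PP_L\subset\UH$.

Now let $\lambda\in\UH$ be close to $\lambda_*\in(0,\pi/2)$. By induction, $F_j(\lambda_*)\in(0,\pi/2)$ and $F_j'(\lambda_*)>0$. So for $j\le L$ the point $F_j(\lambda)$ lies in $\UH$, close to $F_j(\lambda_*)$. The horizontal segment from $F_j(\lambda)$ to the line $\re z=\pi/2$ is mapped into $\UH$, which misses $A_\lambda$. Hence $F_j(\lambda)\in Q_0$ for $j\le L$.

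For $\lambda$ close to $\pi/2$, the critical orbit stays in a disk about $\pi/2$ in the basin of an attracting fixed point, and this disk lies in $Q_0$. By symmetry, parameters in $\UH$ close to a point of $[-\pi/2,0)$ satisfy $\lambda\in Q_{-1}$. None of these parameters belongs to $\PP_L$.
\end{proof}

\subsection{Transfer from the dynamical plane to the parameter plane}

Take $\lambda_0$ as the base point of $\psi$, and define the transfer mappings
$$\Xi_k(\lambda)=\psi_\lambda^{-1}(F_k(\lambda)),\qquad\lambda\in\W .$$
They are locally quasiregular, and their dilatation at $\lambda$ is at most that of $\psi_\lambda$ (\cite[IV.3]{DH85}, \cite{Roe00}). Let $D$ be a small B\"ottcher disk about $0$ for $f$, and put $Z=\C\setminus(A\cup\overline D)$. Let $\mathcal Z_k\subset\PP_k$ be the component of $\Xi_k^{-1}(Z)$ containing $\lambda_0$.

\begin{lemma}\label{lm:transfer}
For all large $k$, we have $\mathcal Z_k\subset\{|\lambda|>1/2\}$, and $\Xi_k:\mathcal Z_k\to Z$ is a proper map of degree at most $\delta_k$.
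\end{lemma}

\begin{proof}
The set $\overline{\PP_L}\cap\{|\lambda|=1/2\}$ is compact in $\W$, and $\Xi_k\to0$ uniformly on it. This gives the first claim.

By Lemma \ref{lm:location}, properness can now fail only if $\Xi_k$ is bounded along a sequence $\lambda\to\infty$ in $\mathcal Z_k$. Along such a sequence, $\re F_j$ is bounded for $j<k$, so eventually $|F_k(\lambda)|\ge e^{|\lambda|}$. But Proposition \ref{prop:arc} and Lemma \ref{lm:location} give $|F_k-\Xi_k|=O(|\lambda|)$. So $\Xi_k$ is proper.

Since $\psi_\lambda$ is the identity near $\pi$, the degree is the number of zeros of $F_k-\pi$ in $\mathcal Z_k$. Each zero is the center of a capture component, and it is simple by Proposition \ref{prop:param}.

For $\lambda\in\PP_k$ we have $F_j(\lambda)\ne\pi$ for $j<k$. So $\pi$ has $\delta_k$ distinct preimages under $f_\lambda^k$ in $P_k^\lambda$, and they move continuously. At a zero of $F_k-\pi$, the point $\lambda$ is one of them. Suppose that there are more than $\delta_k$ zeros. Then there are two zeros $\lambda_1\ne\lambda_2$, a path $\lambda(t)$ in $\PP_k$ joining them, and a continuous preimage $y(t)\in P_k^{\lambda(t)}$ of $\pi$ which equals $\lambda(t)$ at both ends.

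Choose an isotopy $\varphi^t$ of $\C$, starting at the identity, which follows the motion of $G=f_{\lambda_1}^{-k}(A_{\lambda_1})$ and carries $\lambda_1$ to $\lambda(t)$. Lift it by
$$f_{\lambda(t)}\circ\tilde\varphi^t=\varphi^t\circ f_{\lambda_1},\qquad\tilde\varphi^0=\mathrm{id}.$$
Then $\tilde\varphi^t=\varphi^t$ on $G$, and $\tilde\varphi^t(\lambda_1)=y(t)$. The post-critical set of $f_{\lambda_1}$ is finite and lies in $G\cup\{\lambda_1\}$. The isotopy $(\varphi^t)^{-1}\circ\tilde\varphi^t$ fixes $G$ and moves $\lambda_1$ around a loop in a simply connected component of $\C\setminus G$. Hence $\varphi^1$ and $\tilde\varphi^1$ are isotopic relative to the post-critical set.

We finish with Thurston's uniqueness argument. Let $\varphi$ be the Teichm\"uller extremal map in this isotopy class. Its lift lies in the same class and has the same dilatation, so it equals $\varphi$. If $\varphi$ were not conformal, its integrable quadratic differential $q$ would be proportional to $f_{\lambda_1}^*q$, which has infinite mass. So $\varphi$ is affine. It fixes $0$ and $\pi$ and sends $\lambda_1$ to $\lambda_2$. Thus $\lambda_1=\lambda_2$, a contradiction.
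\end{proof}

\section{Non-renormalizable parameters}\label{sec:nonren}

In this section we suppose that $\lambda_0$ is not renormalizable. Its itinerary is then not exceptional, and $L$ is as in \S\ref{sec:para}.

\begin{lemma}\label{lm:away}
If the orbit $(z_j)$ is bounded, then $z_k\notin Y_L$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Since $z_0\notin Y_{L-1}$, the map $f:Y_L\to Y_{L-1}$ is conformal. Its inverse $h$ maps $Y_{L-1}$ into itself, and $h^n\to\beta$ locally uniformly.

Suppose that $z_j\in Y_L$ for all $j\ge j_0$. Then $z_{j_0}=h^{j-j_0}(z_j)$. Let $y$ be an accumulation point of the orbit. Either $y\in Y_{L-1}$, or $y\in\partial Y_{L-1}$ and $f^{L-1}(y)\in A\setminus\{0\}$. In both cases the orbit accumulates in $Y_{L-1}$. Hence $z_{j_0}=\beta$, which contradicts the choice of $\lambda_0$.
\end{proof}

\begin{lemma}\label{lm:yoccoz}
Let $\mathcal G$ be an infinite set of times. Suppose that whether $k\in\mathcal G$ depends only on the piece of depth $L$ containing $z_k$. Then $\sum_{k\in\mathcal G}1/\delta_k=\infty$.
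\end{lemma}

\begin{proof}
We have $\delta_k=2^s$, where $s$ is the number of $i\in[1,k]$ with $z_i\in P_{k-i}$. If the orbit never returns to some $P_d$, then $\delta_k\le2^d$ and we are done.

Otherwise it returns infinitely often to every $P_d$. Choose $a\in\mathcal G$ so large that $z_i\notin P_a$ for $0<i<L$. For $d\ge a$ we then have:
\begin{itemize}
\item[$(*)$] a piece which contains $z_0$ and is mapped onto $P_d$ by some $f^i$, $i\ge1$, lies in $P_{d+L}$.
\end{itemize}

For $k\ge1$, call $d+k$ a \emph{child} of $d$ if $z_k\in P_{d+L}$ and no piece $f^i(P_{d+k})$, $0<i<k$, contains $z_0$. Then $f^k:P_{d+k}\to P_d$ has degree $2$, and the preimage of $P_{d+L}$ under it is $P_{d+k+L}$. So $\delta_{d+k}=2\delta_d$, and $d+k\in\mathcal G$ if $d\in\mathcal G$. An integer is a child of at most one integer.

Call $d$ \emph{excellent} if the orbit misses $P_d\setminus P_{d+L}$. Children of excellent integers are excellent. By $(*)$, the first return time $k_1$ of $z_0$ to $P_{d+L}$ gives a child $d_1=d+k_1$.

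\textbf{Claim 1.} If $d$ is excellent, it has a second child.

There is a least $j\ge1$ with $z_{jk_1}\notin P_{d_1+L}$. Otherwise, by induction on the depth, $z_{k_1}$ would lie in every $P_n$. Up to time $jk_1$, the orbit visits $P_{d+L}$ exactly at the multiples of $k_1$. Let $k$ be the time of the next visit.

Suppose that $z_0\in f^i(P_{d+k})$ with $0<i<k$. Then $z_i\in P_{d+L}$ by $(*)$, and $z_{k-i}\in P_{d+L}$ by excellence. So $i$ and $k-i$ are multiples of $k_1$, with $i\le jk_1$ and $k\ge(j+1)k_1$. Applying $f^{jk_1-i}$ shows that $z_{jk_1}$ and $z_{jk_1-i}\in P_{d_1}$ lie in one piece of depth at least $d_1$. Thus $z_{jk_1}\in P_{d_1}\setminus P_{d_1+L}$, although $d_1$ is excellent. Hence $d+k$ is a child.

\textbf{Claim 2.} If $d_1$ is not excellent, then $d$ has a second child.

Let $i$ be least with $z_i\in P_{d_1}\setminus P_{d_1+L}$. Then $z_{i+k_1}\in P_d\setminus P_{d+L}$. Let $k$ be the next time with $z_k\in P_{d+L}$, and put $O_t=f^t(P_{d+k})$.

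By $(*)$, $z_0\notin O_t$ for $i+k_1\le t<k$. Hence $O_{i+k_1}\subset P_d\setminus P_{d+L}$ and $O_i\subset P_{d_1}\setminus P_{d_1+L}$. For $i<t<i+k_1$, the piece $O_t$ lies in $f^{t-i}(P_{d_1})$, which does not contain $z_0$. For $0<t<i$, the relation $z_0\in O_t$ would give $z_{i-t}\in O_i$, against the choice of $i$. Hence $d+k$ is a child.

By the two claims, either all descendants of $a$ have at least two children, or some descendant is excellent and all of its descendants do. In either case, infinitely many generations each contribute a fixed positive amount to the sum.
\end{proof}

\begin{proposition}\label{prop:nonren}
The parameter $\lambda_0$ of \S\ref{ss:reduction} is renormalizable.
\end{proposition}

\begin{proof}
Suppose not. Choose $R>|\lambda_0|+\Delta(R)+1$. The set
$$\mathcal K=\overline{\PP_L}\cap\{1/2\le|\lambda|\le R\}$$
is compact in $\W$. On it, $\psi_\lambda$ is $K$-quasiconformal and moves points by at most some $b$. Put $\rho=2(\Delta+b)$. Choose $r_0$ such that $|f_\lambda(z)|\le|z|/2$ for $|z|\le r_0$ and $\lambda\in\mathcal K$. Then take $D$ so small that $\psi_\lambda(\overline D)\subset D(0,r_0/2)$ for $\lambda\in\mathcal K$.

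We truncate the pieces along the orbit. Let $Z_k=Z\cap D(z_k,\rho)$, and let $\mathcal D_k\subset\mathcal Z_k$ be the component of $\Xi_k^{-1}(Z_k)$ containing $\lambda_0$.

For large $k$, Lemma \ref{lm:osc} with $j=0$ shows that no path in $\mathcal D_k$ joins $\lambda_0$ to $\{|\lambda|=R\}$. So $\mathcal D_k\subset\mathcal K$. By the same lemma and the choice of $r_0$, there is $L'\ge L$ such that, for large $k$ and $k'\ge k+L'$,
\begin{equation}\label{eq:inner}
|\Xi_k-z_k|\le\rho/2\quad\text{and}\quad|F_k|\ge r_0\qquad\text{on }\mathcal D_{k'} .
\end{equation}
We now choose a set $\mathcal G$ of times.

\textbf{Case 1.} The itinerary is unbounded. Let $\mathcal G$ consist of the times with $|n_k|\ge n_*$, where $n_*$ is so large that $D(z_k,\rho)$ misses $\overline S$ at these times. Then $Z_k=D(z_k,\rho)$.

\textbf{Case 2.} The itinerary is bounded, and hence so is the orbit. Let $\mathcal G$ consist of the times with $z_k\notin Y_L$. This set is infinite by Lemma \ref{lm:away}. For $k\in\mathcal G$ and $\lambda\in\mathcal D_{k'}$, the point $F_k(\lambda)$ is uniformly bounded, lies outside $D(0,r_0)$, and does not belong to $Y_L^\lambda$. The sets $Y^\lambda_L$ contain a neighborhood of $A_\lambda\setminus\{0\}$, locally uniformly in $\lambda$. By compactness of $\mathcal K$, the point $\Xi_k(\lambda)$ stays a definite distance from $A\cup\overline D$.

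In both cases, \eqref{eq:inner} gives $\eta>0$ such that $\Xi_k(\mathcal D_{k'})$ lies in $Z_k$ at distance at least $\eta$ from $\partial Z_k$. This holds for all large $k\in\mathcal G$ and all $k'\ge k+L'$. In particular $\mathcal D_{k'}\Subset\mathcal D_k$.

A curve from $\mathcal D_{k'}$ to $\partial\mathcal D_k$ is mapped by $\Xi_k$ to a curve of length at least $\eta$ in a disk of radius $\rho$. The map $\Xi_k$ is $K$-quasiregular on $\mathcal D_k$, and at most $\delta_k$-to-one by Lemma \ref{lm:transfer}. So the family of these curves has extremal length at least
$$\frac{\eta^2}{\pi\rho^2K\delta_k}.$$
By Lemma \ref{lm:yoccoz}, the sum of these bounds diverges over the times of $\mathcal G$ in some residue class modulo $L'$. The series law for extremal length then gives $\diam\mathcal D_k\to0$ along these times.

On the other hand, fix a large $k$. For large $i$, the arc $\gamma_i$ lies in $\mathcal K$ and passes close to $\lambda_0$. On it we have $F_k(\lambda)\notin A_\lambda$ by \eqref{eq:avoid}, and $|\Xi_k-z_k|<\rho$ by Lemma \ref{lm:osc}. Also $|F_k|>r_0$ on it, because $X\subset\M$. Thus $\gamma_i\subset\mathcal D_k$, and $X\subset\overline{\mathcal D_k}$. This is a contradiction.
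\end{proof}

\section{Renormalizable parameters}\label{sec:ren}

Now $\lambda_0$ is renormalizable. Its itinerary is periodic, so the orbit $(z_j)$ is bounded.

\subsection{A quadratic-like family}

\begin{lemma}\label{lm:graph}
For $\lambda$ near $\lambda_0$ there is a forward invariant graph $\Gamma_\lambda$, which moves holomorphically and consists of one or two arcs from $0$ to $\infty$. Each arc is made of a periodic internal ray, a repelling periodic point and an escaping curve. For the puzzle defined by $\Gamma$, each piece of depth $1$ has bounded real part, locally uniformly in $\lambda$. Moreover, there is a least $p\ge1$ with $z_p\in P_d$ for all $d$, and
$$\overline{P_p}\cap\Gamma\subset\{0\}.$$
\end{lemma}

\begin{proof}
If the itinerary is not exceptional, take $\Gamma=A$. The itinerary is $p$-periodic, so its first $p$ entries are neither all $0$ nor all $-1$. Hence $z_0\notin Y_p$, as required.

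Suppose that the itinerary is constantly $0$; the other case is symmetric. Since $B$ is bounded, the internal ray of angle $1/3$ lands at a repelling or parabolic point $y=f^2(y)$. The rays of angles $1/3$ and $2/3$ lie on opposite sides of $\ell_0$ and are exchanged by $f$. So $y\ne\beta$, and the itinerary of $y$ alternates between $0$ and $-1$. A parabolic cycle would attract $z_0$, so $y$ is repelling.

For a cosine function with bounded post-critical set, every repelling periodic point is the landing point of at least one and at most finitely many periodic dynamic rays (\cite[Theorem 1.4]{BR20}). Take such a ray at $y$. It is fixed by $f^2$, because the internal ray is. Let $\Gamma$ be the union of this dynamic ray, the closed internal ray, and their images.

Periodic rays landing at repelling points are stable under perturbation (see \cite[\S5.2]{QW26}). Dynamic rays are asymptotically vertical, and distinct rays of $f$ are disjoint (\cite{RS08}). So $\Gamma$ persists, and its pieces of depth $1$ have bounded real part. Since the escaping part of $A$ is a dynamic ray, all points of $\Gamma\setminus\{0\}$ have alternating itinerary.

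The points whose itinerary begins with three zeros form a connected set. This set contains the critical orbit and misses $f^{-1}(\Gamma)$, so it lies in the piece $P_1$ of the new puzzle. Hence $p=1$. The piece $P_1$ meets a neighborhood of $0$ in the sector of angles $(-1/6,1/6)$. It contains no other sector at $0$ (see the next paragraph). A piece whose closure meets $\Gamma\setminus\{0\}$ is adjacent to a whole arc of $\Gamma$, so it contains a sector bounded by the angle $1/3$ or $2/3$. Thus $\overline{P_1}\cap\Gamma\subset\{0\}$.
\end{proof}

From now on, pieces are defined by $\Gamma$. Radial arcs satisfy \eqref{eq:avoid} with $\Gamma$ in place of $A$. The set $f^{-n}(\Gamma)$ cuts a neighborhood of $0$ into sectors, and each piece contains at most one of them. This is clear for $n=0$. By induction, two sectors in one piece would have the same image, and so would be opposite. But opposite sectors are separated by $f^{-1}(\Gamma)$.

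Put $g_\lambda=f_\lambda^p$. Fix a multiple $d$ of $p$ so large that $z_i\notin P_{d-p}$ for $0<i<p$. Then $g:P_d\to P_{d-p}$ and $g:P_{d+p}\to P_d$ have degree $2$, with critical value $z_0$. Hence $P_{d+p}=P_d\cap g^{-1}(P_d)$. These relations persist for $\lambda$ near $\lambda_0$.

\begin{lemma}\label{lm:ql}
There is a smooth Jordan domain $U\Subset P_d$ such that, for $\lambda$ near $\lambda_0$, the map $g_\lambda:U\cap g_\lambda^{-1}(U)\to U$ is quadratic-like with critical value $\lambda$. Its filled Julia set is connected for $\lambda=\lambda_0$.

Moreover, for all $0<r_1<R_1$ there is $c$ with the following property for $\lambda$ near $\lambda_0$. If $z,g_\lambda(z),\dots,g_\lambda^c(z)\in P_d^\lambda$ and $r_1\le|g^c_\lambda(z)|\le R_1$, then $z\in U$.
\end{lemma}

\begin{proof}
By \eqref{eq:grow}, there are $r<R_0$ such that for $z\in P_p^\lambda$,
$$|g_\lambda(z)|\le|z|/2\ \text{ if }|z|\le r,\qquad |g_\lambda(z)|\ge2|z|\ \text{ if }|z|\ge R_0 .$$
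The set $C_0=\overline{P_p}\cap\{r\le|z|\le R_0\}$ is compact in $P_0$, and it contains the $g$-orbit of $z_0$.

Choose $r'<r$ and $R'>R_0$ such that one component $O$ of $\{r'<|z|<R'\}\setminus\Gamma$ contains $C_0$ and the critical values of $f^d:P_d\to P_0$. This component is simply connected. The set $P_p\cap g^{-1}(O)$ is connected, contains $z_0$, and has its closure in $\{r'<|z|<R'\}\setminus\Gamma$. So it is compactly contained in $O$.

It follows that $V=P_d\cap f^{-d}(O)$ and $V_1=P_{d+p}\cap g^{-1}(V)$ are disks with $V_1\Subset V$. The map $g:V_1\to V$ has degree $2$, and $z_0$ does not escape. Take any smooth Jordan domain $U$ with $V_1\Subset U\Subset V$.

For the last claim, take $c$ large. The two inequalities above force $r\le|f_\lambda^{d+p}(z)|\le R_0$. So $f_\lambda^{d+p}(z)$ is close to $C_0$, and $z\in P^\lambda_{d+p}$ is close to $V_1$.
\end{proof}

Write $U_n$ for the set of points $z$ with $z,g_\lambda(z),\dots,g_\lambda^n(z)\in U$. We use the following facts from \cite[Chapters I, II and IV]{DH85}.

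Choose diffeomorphisms $T_\lambda:\overline U\setminus U_1\to\{2\le|z|\le4\}$, forming a tubing over $\Lambda$, with $T_\lambda\circ g_\lambda=T_\lambda^2$ on $\partial U_1$. They determine a continuous straightening map $\chi:\Lambda\to\C$. For each point of $M$, its preimage under $\chi$ is an analytic subset of $\Lambda$. The map $T_\lambda$ extends, by the functional equation, to the points whose potential exceeds that of the critical point. If $\chi(\lambda)\notin M$, then
$$\Phi_M(\chi(\lambda))=T_\lambda(\lambda),$$
where $\Phi_M:\C\setminus M\to\C\setminus\overline\D$ is the Riemann map.

We also need the theorem of Petersen and Roesch \cite[Theorem 1]{PR12}. It states that the diameters of the \emph{dyadic sticks}
$$\Phi_M^{-1}\bigl(\{\exp(x+2\pi ia/2^n):0<x\le2^{-n}\}\bigr),\qquad a\text{ odd},$$
tend to $0$ uniformly as $n\to\infty$. Every dyadic ray lands. It follows that the parts of potential $x\le\epsilon$ of all sticks, with arbitrary integers $a$ and $n\ge0$, have uniformly small diameter when $\epsilon$ is small.

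\subsection{Radial arcs near a copy of the Mandelbrot set}

\begin{lemma}\label{lm:carrot}
If $\Lambda$ is small, then $\diam\chi(\gamma_i)\to0$, and $\chi(\gamma_i)$ approaches $M$.
\end{lemma}

\begin{proof}
Choose a B\"ottcher disk $D_\lambda=\{|\phi_\lambda|<s\}$ disjoint from $\overline U$, and $r_1$ with $D(0,r_1)\subset D_\lambda$. Choose $R_1>\Delta+\sup_U|z|$ with $B\subset D(0,R_1)$. Let $c$ be given by Lemma \ref{lm:ql}. All constants below are independent of $i$.

Let $\gamma=\gamma_i$. For $\lambda\in\gamma$ put $y_n=g_\lambda^n(\lambda)$, and define
$$\tau(\lambda)=\min\{n:y_n\notin U\},\qquad t(\lambda)=\min\{n:y_n\in D_\lambda\},\qquad\tau^*=\max_\gamma\tau .$$
The function $t$ is monotone along $\gamma$, since $\gamma$ is radial. Let $\xi$ be a continuous branch of $\log\Phi_M\circ\chi$ on $\gamma$. It takes values in the right half plane, and $\re\xi\asymp2^{-\tau}$.

\textbf{Step 1.} We claim that
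\begin{equation}\label{eq:exit}
\min(t,\tau^*)-c\le\tau\le\min(t,\tau^*).
\end{equation}
The upper bound is clear. For $n<\tau^*$, we have $y_n\in U$ at some point of $\gamma$. By \eqref{eq:avoid} and Lemma \ref{lm:osc}, it follows that $y_n\in P_d^\lambda$ and $|y_n|\le R_1$ on all of $\gamma$. Lemma \ref{lm:ql} now gives the lower bound.

As $i\to\infty$, we have $\tau^*\to\infty$ because $\lambda_0\in X$, and $\min_\gamma t\to\infty$ because $X\subset\M$. So $\min_\gamma\tau\to\infty$, and $\chi(\gamma_i)$ approaches $M$.

\textbf{Step 2.} Fix a constant $C$. Let $\gamma'$ be a subarc on which $n\le\tau\le n+C$ for some $n$. We claim that $\xi(\gamma')$ has bounded hyperbolic diameter.

On $\gamma'$, the point $y_{n-2}$ lies in $U_1\setminus U_{C+2}$, and $2^{n-2}\xi$ is a branch of $\log T_\lambda(y_{n-2})$. At $\lambda_0$, the set $U_{C+3}$ contains an iterated preimage of $0$. So for some $N$, an arc of $f^{-N}(\Gamma)$ crosses the annulus $U\setminus U_{C+3}$. For $\lambda\in\Lambda$ this arc moves continuously and still crosses $U_1\setminus U_{C+2}$.

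In the coordinate $\log T_\lambda$, the lifts of this arc cut the corresponding vertical strip into cells of uniformly bounded height. By \eqref{eq:avoid}, the point $y_{n-2}$ never meets the arc. So $2^{n-2}\xi$ stays in one cell, which proves the claim.

\textbf{Step 3.} Let $m_0$ be the first index with $y_{m_0}\in B_\lambda$. It is constant on $\gamma$, and $t\ge m_0$. Put $m_1=m_0+c_1$, and let $\gamma'$ be the subarc on which $m_1+c_2<t<\tau^*$. Here $c_1$ and $c_2$ are large constants, chosen in this order. We claim that $\chi(\gamma')$ lies within a bounded hyperbolic distance of one dyadic stick.

Let $I_n$ be the set of angles of the internal rays which start in $P_{d+np}$. It is empty or an open interval. An angle lies in $I_n$ exactly when it and its first $n$ images under multiplication by $2^p$ lie in $I_0$. If $I_{n+1}$ is not empty, multiplication by $2^p$ maps it bijectively onto $I_n$. Also $\overline{I_{n+1}}\subset I_n$, because $\overline{P_p}\cap\Gamma\subset\{0\}$.

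For $\lambda\in\gamma'$ and $m_0\le n\le t$, the point $y_n$ lies in $P_d^\lambda$, on an internal ray of irrational angle. So its angle belongs to $I_{t-n}$.

Put $q=c+2$, and let $\Sigma_\lambda$ be the box of points with angle in $\overline{I_q}$ and
$$s^{2^{-p(q-1)}}\le|\phi_\lambda|\le s^{2^{-p(q+1)}} .$$
At $\lambda_0$, this box is a compact subset of $U$ by Lemma \ref{lm:ql}, and it misses the small filled Julia set. By continuity, for $\lambda\in\Lambda$ the box lies in $U$, and $\log T_\lambda$ has a branch on it with uniformly bounded oscillation.

Both $y_{t-q-1}$ and $y_{t-q}$ lie in $\Sigma_\lambda$. Join them by a path $\alpha$ in this box. In the B\"ottcher coordinate, $\alpha$ lifts under $g_\lambda^l$ to a path $\alpha_l$ from $y_{t-q-1-l}$ to $y_{t-q-l}$. The path $\alpha_l$ lies in $U_l$, since its endpoints do by \eqref{eq:exit}. If $c_1$ is large, then for $l\le t-q-1-m_1$ it stays in the domains of $\phi_\lambda$ and $T_\lambda$.

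The variation of $\log T_\lambda$ along $\alpha_l$ is $2^{-l}$ times its variation along $\alpha$. Since $T_\lambda(y_{n+1})=T_\lambda(y_n)^2$, this variation is a value of $\log T_\lambda(y_{t-q-1-l})$. Taking the largest $l$, we obtain an integer $a$ with
$$|2^{m_1}\xi-2\pi ia|\le C\,2^{m_1-t}.$$
If $c_2$ is large, the right side is less than $1$, so $a$ is constant on $\gamma'$. Since $\re\xi\asymp2^{-t}$ on $\gamma'$, the claim follows.

\textbf{Step 4.} The arc $\gamma$ is the union of at most three subarcs: the one in Step 3, the one where $t\ge\tau^*$, and the one where $t<\tau^*$ and $t\le m_1+c_2$. By \eqref{eq:exit}, Step 2 applies to the last two.

By Koebe's theorem, hyperbolic balls of bounded radius in $\C\setminus M$ have small Euclidean diameter near $M$. By Step 1 and the theorem of Petersen and Roesch, the images of all three subarcs have diameters tending to $0$.
\end{proof}

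\begin{proposition}\label{prop:ren}
The parameter $\lambda_0$ of \S\ref{ss:reduction} is not renormalizable.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{lm:carrot} and continuity, $\chi$ is constant on $X$, with value in $M$. The corresponding fiber of $\chi$ is an analytic subset of $\Lambda$ containing a non-degenerate continuum, so it is all of $\Lambda$. But $\chi(\lambda)\notin M$ on the arcs $\gamma_i$.
\end{proof}

\section{Local connectivity of $\M$}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
If the theorem were false, then \S\ref{ss:reduction} would produce a parameter $\lambda_0$ to which both Proposition \ref{prop:nonren} and Proposition \ref{prop:ren} apply. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shrink}]
By Theorem \ref{thm:uniform}, choose $r<1$ such that all the sets $\Psi_\U([r,1)e^{2\pi i\theta})$ have spherical diameter less than $\epsilon/3$. The components $\U\ne\mathcal H_0$ are disjoint, and $\lambda\mapsto1/\lambda$ maps them into $D(0,2)$. So the areas of their images tend to $0$. By Koebe's theorem, the spherical diameter of $\Psi_\U(\overline{D(0,r)})$ is less than $\epsilon/3$ for all but finitely many $\U$. These components have diameter at most $\epsilon$.
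\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
The set $\M\cup\{\infty\}$ is compact. All of its complementary components are simply connected, so it is a continuum. By Theorem \ref{thm:uniform}, each $\Psi_\U$ extends to a continuous map $\overline\D\to\hat\C$, so $\partial\U$ is locally connected.

Whyburn's criterion (\cite[Chapter VI, Theorem 4.4]{Why42}) states that a continuum in the sphere is locally connected if its complementary components have locally connected boundaries and their diameters tend to $0$. Theorem \ref{thm:shrink} completes the proof.
\end{proof}

\end{document}
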